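# Sequential minimality of mixed Tsirelson spaces beyond monotone weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed Tsirelson space $T[(\mathcal S_n,\theta_n)]$ and its modified version $T_M[(\mathcal S_n,\theta_n)]$ were known to be sequentially minimal when $\theta_n/\theta^n$ is nonincreasing, where $\theta=\lim\theta_n^{1/n}$. For the ordinary spaces we remove this hypothesis altogether. For the modified spaces we replace it by a one-sided bound on the asymptotic oscillation of $\theta_n/\theta^n$. We also show that arbitrarily slow growth of this oscillation can destroy quasiminimality.

## 1. Results

Let $\mathcal S_0$ consist of the empty set and the singletons. Let $\mathcal S_{n+1}$ consist of the unions of sets $p\le F_1<\dots<F_p$ from $\mathcal S_n$. Call a family of sets *separated* if its members are successive (the *ordinary* case) or pairwise disjoint (the *modified* case). An *$\mathcal S_n$-family* is a separated family whose minima form a member of $\mathcal S_n$.

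Given a null sequence $(\theta_n)$ in $(0,1)$, the spaces $T[(\mathcal S_n,\theta_n)]$ and $T_M[(\mathcal S_n,\theta_n)]$ are the completions of $c_{00}$, in the respective cases, under the norm satisfying
$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{n\ge1}\theta_n\|x\|_n\Big\},\qquad \|x\|_n=\max\Big\{\sum_i\|E_ix\|:(E_i)\text{ an }\mathcal S_n\text{-family}\Big\}.$$
Without loss of generality $(\theta_n)$ is *regular*, meaning nonincreasing with $\theta_{m+n}\ge\theta_m\theta_n$ (see [AO, LT]). We assume this throughout and put
$$\theta_0=1,\qquad \theta=\lim_n\theta_n^{1/n}=\sup_n\theta_n^{1/n},\qquad c_n=\theta_n/\theta^n\le1.$$

A space with a basis is *sequentially minimal* [FR] if every block subspace contains a block sequence $(x_k)$ such that every block subspace contains a sequence equivalent to a subsequence of $(x_k)$. This implies *quasiminimality*: any two infinite-dimensional subspaces have isomorphic infinite-dimensional subspaces.

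**Previous results.** The best results known to me are the following.

- Manoussakis and Pelczar [MP] proved that the ordinary space is sequentially minimal if $(c_n)$ is nonincreasing. Their first announcement asserted quasiminimality for all weights, but the revised paper assumes monotonicity.
- Kutzarova, Manoussakis and Pelczar-Barwacz [KMP] proved that the modified space is sequentially minimal if $(c_n)$ is nonincreasing, and arbitrarily distortable if $c_n\searrow0$.
- Androulakis and Odell [AO] proved that the ordinary space is arbitrarily distortable if $c_n\to0$.

**New results.** Consider the following condition.

> **(H)** There is $H\ge1$ such that, for every $J$, some finitely supported probability vector $(p_i)_{i\in\mathbb Z}$ satisfies $\max_{0\le j\le J}c_{n-j}\le H\sum_ip_ic_{n+i}$ for all sufficiently large $n$.

Taking $p$ to be the point mass at $-J$, respectively at $0$, shows that (H) holds if
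$$\sup_m\limsup_n\frac{c_{n+m}}{c_n}<\infty\qquad\text{or}\qquad\sup_m\limsup_n\frac{c_n}{c_{n+m}}<\infty.\tag{1.1}$$
In particular, (H) holds if $(c_n)$ is nonincreasing, if $\inf c_n>0$, or if $\theta_{n+1}/\theta_n$ converges.

**Theorem A.**

1. *Every space $T[(\mathcal S_n,\theta_n)]$ is sequentially minimal.*
2. *If (H) holds, then $T_M[(\mathcal S_n,\theta_n)]$ is sequentially minimal.*
3. *For arbitrary weights, every block subspace of $T_M[(\mathcal S_n,\theta_n)]$ contains a sequentially minimal block subspace.*

*The equivalence constants depend only on $\theta_1$ and, in part 2, on $H$.*

The next theorem shows that neither bound in (1.1) can be relaxed to any prescribed rate of growth in $m$.

**Theorem B.** *Let $\omega(m)\to\infty$. There is a regular sequence with $\theta=1/2$, $c_n\to0$ and*
$$\omega(m)^{-1}\le c_{n+m}/c_n\le\omega(m)\quad\text{for all large }m\text{ and all }n\ge0,$$
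*such that $T_M[(\mathcal S_n,\theta_n)]$ is not quasiminimal. More precisely, it contains a block sequence equivalent to a subsequence of the basis of Tsirelson's space $T$, and a block subspace none of whose infinite-dimensional subspaces embeds in $T$.*

**Theorem C.** *The space $T_M[(\mathcal S_n,\theta_n)]$ is arbitrarily distortable if (H) holds and $c_n\to0$. It is also arbitrarily distortable whenever $\sum c_n<\infty$.*

By Theorem B, removing (H) from the first assertion would produce an arbitrarily distortable subspace of $T$. We do not claim that (H) is necessary for an individual modified space to be sequentially minimal.

For an example outside the scope of [KMP], take $\theta_n=e^{-n-f(n)}$ with $f(x)=x^{1/4}\exp(\frac12\sin\log x)$. Here $xf'(x)/f(x)=\frac14+\frac12\cos\log x$. So on $[1,\infty)$ the function $f(x)/x$ decreases, $|f'|<1$ and $f'\to0$. Hence the weights are regular, (H) holds and $c_n\to0$. However, $\sup_{m>n}c_m/c_n=\infty$.

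**Method and credit.** We attach to a block sequence an invariant, its type, which determines it up to equivalence of subsequences. Special averages act on types roughly as shifts. Summing averages of many different orders gives an approximate eigenvector of the shift, and this produces comparable types in all subspaces.

Norming trees and special averages are standard tools [AD, ADKM]. Lemma 2.1 is a form of [MP, Lemma 4.5], and the pruning in Lemma 3.1 follows [KLMT, KMP]. Averages of varying orders were used for a different purpose in [LT].

## 2. Profiles, types and trees

Sections 2–4 treat the two cases together. Put $\kappa=1/\theta_1$. The families $\mathcal S_n$ are hereditary, spreading and increasing in $n$. We use two further facts.

- **(S1)** [ADKM, Lemma 1.2] A union of $p$ pairwise disjoint members of $\mathcal S_n$, all contained in $[p,\infty)$, belongs to $\mathcal S_{n+1}$.
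- **(S2)** [ADKM, Proposition 1.8] For $m\ge1$ and $\varepsilon>0$, every infinite subset of $\mathbb N$ carries a probability vector whose support is in $\mathcal S_m$ and which gives mass less than $\varepsilon$ to each member of $\mathcal S_{m-1}$.

The norms $\|\cdot\|_j$ are 1-unconditional, and $\|\cdot\|_0=\|\cdot\|$. By (S1),
$$\|x\|_{m+j}=\max\Big\{\sum_i\|E_ix\|_j:(E_i)\text{ an }\mathcal S_m\text{-family}\Big\}.\tag{2.1}$$
Consequently,
$$\|x\|_j\le\|x\|_{j+n}\le\theta_n^{-1}\|x\|_j,\tag{2.2}$$
$$\sum_{i=1}^p\|E_ix\|_j\le\kappa\|x\|_j\quad\text{if }(E_i)\text{ is separated and }p\le\min\operatorname{supp}x.\tag{2.3}$$

### Profiles and types

For $x\in c_{00}$ and a finitely supported nonnegative sequence $s=(s_j)_{j\ge0}$, define the *profile*
$$\Phi_x(s)=\begin{cases}\max_js_j\|x\|_j&\text{in the ordinary case},\\ \max\big\{\sum_js_j\|E_jx\|_j:E_0,E_1,\dots\text{ disjoint}\big\}&\text{in the modified case}.\end{cases}$$
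It is monotone and sublinear in $s$, it is a seminorm in $x$, and
$$\max_js_j\|x\|_j\le\Phi_x(s)\le\sum_js_j\|x\|_j.\tag{2.4}$$
In the modified case, applying (2.3) for each $j$ gives
$$\sum_{i=1}^p\Phi_{E_ix}(s)\le\kappa\Phi_x(s)\quad\text{if the }E_i\text{ are disjoint and }p\le\min\operatorname{supp}x.\tag{2.5}$$

A seminormalized block sequence $(x_k)$ has *type* $\Phi$ if $\Phi_{x_k}\to\Phi$ pointwise. We write $\Phi[j]=\lim_k\|x_k\|_j$. For infinitely supported $s\ge0$, let $\Phi(s)$ be the supremum over the truncations of $s$.

By (2.2) and (2.4), on each finite-dimensional simplex of sequences $s$, the functions $\Phi_{x_k}$ are uniformly Lipschitz and uniformly bounded above and away from zero. Thus every seminormalized block sequence has a subsequence with a type $\Phi$. Along it, for each $J$, we have $\Phi_{x_k}(s)/\Phi(s)\to1$ uniformly over nonzero $s$ supported in $[0,J]$.

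### Trees

A *tree* is a finite rooted tree whose vertices $v$ carry nonempty sets $S_v\subset\mathbb N$, subject to two rules. Leaves carry singletons. The sets of the children of a nonleaf $u$ form a separated partition of $S_u$ into at most $\min S_u$ parts; a single child is allowed.

We identify a leaf with its point of $\mathbb N$. Let $d(v)$ be the depth of $v$, the root having depth $0$. By (S1) and induction,
$$\{\min S_v:d(v)\le r\}\in\mathcal S_r.\tag{2.6}$$

A *labelling of level $j$* assigns an integer $\ell(v)\ge0$ to each vertex so that:

- the root has label $j$;
- siblings have equal labels;
- if $\ell(u)>0$, then the children of $u$ have label $\ell(u)-1$.

The *tag* of the root is $1$. For a child $v$ of $u$, put $t(v)=t(u)$ if $\ell(u)>0$, and $t(v)=\theta_{\ell(v)+1}t(u)$ if $\ell(u)=0$.

The *order* $o(v)=d(v)+\ell(v)$ is the same for siblings and is nondecreasing along branches. In a tree of level $j$, regularity gives
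$$t(v)\le\theta_{o(v)-j}\le\theta_{o(v)}/\theta_j.\tag{2.7}$$

For a labelled tree put $\mathcal T(x)=\sum_{v\text{ leaf}}t(v)|x(v)|$. By (2.1) and induction from the leaves, the leaves at or below $v$ contribute at most $t(v)\|S_vx\|_{\ell(v)}$. Conversely, unfolding (2.1) and the norm equation produces a norming tree. Thus
$$\|x\|_j=\max\{\mathcal T(x):\mathcal T\text{ of level }j\},\tag{2.8}$$
and the leaves may be taken in $\operatorname{supp}x$. We allow the empty tree, with value $0$.

**Lemma 2.1.** *Suppose that each vertex $u$ is allowed up to $2\min S_u$ children. Then a labelled tree of level $j$ satisfies $\mathcal T(x)\le3\|x\|_j$.*

*Proof.* We show inductively that $S_u$ has a separated partition into at most three sets $U$ such that the leaves at or below $u$ contribute at most $t(u)\sum_U\|Ux\|_{\ell(u)}$. This is clear for leaves.

For a nonleaf $u$, let $p=\min S_u$. The children supply at most $6p$ separated sets. Order them by their minima and form three groups: the first $p$, the next $2p$, and the rest. The unions of the groups have minima at least $p$, $2p$ and $4p$, so each group is an $\mathcal S_1$-family. If $v$ is any child of $u$, then by (2.1) a group with union $U$ contributes at most $t(v)\|Ux\|_{\ell(v)+1}\le t(u)\|Ux\|_{\ell(u)}$. ∎

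## 3. Comparable types give equivalent subsequences

Let $I_1<I_2<\cdots$ be finite intervals and let $M_k=\max I_k$. Put $D_0=0$, and let $D_k$ be the least integer $D\ge M_k$ with $M_k\theta_D\le2^{-k}$. The sequence $(D_k)$ is nondecreasing. Call the intervals *sparse* if $\min I_{k+1}\ge D_kM_k^2$ for all $k$.

A labelled tree is *adapted* if all its leaves lie in $\bigcup I_k$ and every leaf in $I_k$ has order at most $D_k$.

A vertex $v$ is a *$k$-entry* if $\min S_v\in I_k$ and either $v$ is the root or its parent $u$ satisfies $\min S_u<\min I_k$. The $k$-entries carry disjoint sets, and each leaf in $I_k$ lies at or below exactly one of them. Define $\tau^k=(\tau^k_l)_{l\ge0}$ by
$$\tau^k_l=\max\{t(v):v\text{ is a }k\text{-entry and }\ell(v)=l\},\qquad\max\emptyset=0.$$

**Lemma 3.1.** *Let $(I_k)$ be sparse and let $\operatorname{supp}x_k\subset I_k$.*

*(a) If all $\|x_k\|\le1$ and $x=\sum a_kx_k$ is a finite sum, then some adapted tree of level $j$ satisfies $\|x\|_j\le\mathcal T(x)+\theta_j^{-1}\sum2^{-k}|a_k|$.*

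*(b) In an adapted tree, every nonroot $k$-entry has order at most $D_{k-1}$, and $\mathcal T(x_k)\le\kappa\Phi_{x_k}(\tau^k)$.*

*Proof.* (a) Take a norming tree from (2.8). For each $k$, delete the leaves in $I_k$ of order greater than $D_k$. Remove their points from all sets, and delete the vertices whose sets become empty. By (2.7), the loss on $I_k$ is at most $M_k|a_k|\theta_{D_k}/\theta_j$.

(b) If the root is a $k$-entry, then it is the only one and the assertion follows from (2.8). Otherwise each $k$-entry $v$ has a sibling whose set contains a leaf lying in an earlier interval. Hence $o(v)\le D_{k-1}$.

In the ordinary case, the parent of a $k$-entry carries points both before $I_k$ and in $I_k$. Incomparable vertices carry successive sets, so these parents form a chain. Let $v$ be a $k$-entry of least depth. All leaves in $I_k$ lie below its parent, and therefore
$$\mathcal T(x_k)\le t(v)\|x_k\|_{\ell(v)+1}\le\kappa t(v)\|x_k\|_{\ell(v)}\le\kappa\Phi_{x_k}(\tau^k).$$

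In the modified case, the parents of $k$-entries have depth less than $D_{k-1}$, and their sets have minima at most $M_{k-1}$. There are at most $M_{k-1}$ of them at each depth, each with at most $M_{k-1}$ children. So there are at most $D_{k-1}M_{k-1}^2\le\min I_k$ entries. Let $E_l$ be the union of the sets of the $k$-entries with label $l$. By (2.3),
$$\mathcal T(x_k)\le\sum_{v\ k\text{-entry}}t(v)\|S_vx_k\|_{\ell(v)}\le\kappa\sum_l\tau^k_l\|E_lx_k\|_l\le\kappa\Phi_{x_k}(\tau^k).\qquad∎$$

**Lemma 3.2 (grafting).** *Let $I_1<I_2<\cdots$ be any finite intervals, and let $y=\sum y_k$ be a finite sum with $\operatorname{supp}y_k\subset I_k$. For every labelled tree of level $j$,*
$$\sum_k\Phi_{y_k}(\tau^k)\le4\|y\|_j.$$

*Proof.* The root is a $k$-entry for at most one $k$, and this index contributes at most $\|y\|_j$. For each other $k$ with a nonzero contribution, write
$$\Phi_{y_k}(\tau^k)=\sum_{v\in V_k}t(v)\|E_vy_k\|_{\ell(v)}.$$
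Here $V_k$ is a set of $k$-entries and the sets $E_v\subset I_k$ are disjoint. In the ordinary case take $V_k$ to be a singleton.

For each such $v$, take a tree of level $\ell(v)$ norming $E_vy_k$, with leaves in $E_v$. Attach its root as a new sibling of $v$. Delete all old vertices with no new leaf below them, and let each remaining vertex carry the set of new leaves at or below it.

A surviving old vertex $u$ has at most twice as many children as before. Its minimum has not decreased, because a tree grafted below $u$ lies in some $I_k$ with $\min S_u<\min I_k$.

In the ordinary case, place each graft immediately to the left of its $v$. The grafts then occur in the order of the points $\min S_v$, that is, in the order of $k$. Hence siblings still carry successive sets.

By Lemma 2.1, the remaining indices contribute at most $3\|y\|_j$ in total. ∎

A normalized block sequence $(x_k)$ of type $\Phi$ is *placed* in the sparse intervals $(I_k)$ if $\operatorname{supp}x_k\subset I_k$ and
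$$\tfrac12\Phi(s)\le\Phi_{x_k}(s)\le2\Phi(s)\quad\text{for all }s\text{ supported in }[0,D_{k-1}].$$
An inductive choice always gives a placed subsequence. At each step, $I_k$ may be taken to contain also the support of the corresponding term of a second block sequence.

**Proposition 3.3.** *Suppose two normalized block sequences have types satisfying $C^{-1}\Psi\le\Phi\le C\Psi$. Then they have $(16\kappa C+1)$-equivalent subsequences.*

*Proof.* Choose subsequences $(x_k)$ and $(y_k)$ placed in the same intervals. For an adapted tree of level $0$, each $\tau^k$ is supported in $[0,D_{k-1}]$. Lemmas 3.1(b) and 3.2 give
$$\mathcal T\Big(\sum a_kx_k\Big)\le\kappa\sum|a_k|\Phi_{x_k}(\tau^k)\le4\kappa C\sum\Phi_{a_ky_k}(\tau^k)\le16\kappa C\Big\|\sum a_ky_k\Big\|.$$
The error in Lemma 3.1(a) is at most $\max|a_k|\le\|\sum a_ky_k\|$. The reverse estimate follows by symmetry. ∎

## 4. Finding comparable types in all subspaces

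In this section the constants in $\lesssim$ and $\asymp$ depend only on $\theta_1$. For the type $\Phi$ of a normalized block sequence, put
$$\beta_r=\Phi\big((\theta_{r+l})_{l\ge0}\big),\qquad r\ge0.$$
By (2.2)–(2.4) and regularity,
$$\theta_r\le\beta_r\le\kappa,\qquad\theta_1\beta_r\le\beta_{r+1}\le\beta_r.\tag{4.1}$$

**Lemma 4.1.** *Let $(x_k)$ be normalized, of type $\Phi$, and placed in $(I_k)$. Let $m\ge1$. There is a block sequence of convex combinations $y=\sum_{k\in F}a_kx_k$, each with $\{\min I_k:k\in F\}\in\mathcal S_m$, whose type $\Phi^m$ satisfies*
$$\Phi^m(s)\le2\kappa^2\,\Phi\Big(\big(\max_{j\le m}s_j\theta_{m-j+l}\big)_{l\ge0}\Big)\quad\text{for }s\text{ supported in }[0,m],\tag{4.2}$$
$$\kappa^{-1}\beta_{m-j}\le\Phi^m[j]\le2\kappa^2\beta_{m-j}\quad\text{for }0\le j\le m.\tag{4.3}$$

*Proof.* Apply (S2) repeatedly to tails of $\{\min I_k:k\ge1\}$, with $\varepsilon\to0$. This gives successive convex combinations $y$. They satisfy $\|y\|_m\ge1$, so $\theta_m\le\|y\|\le1$. Pass to a subsequence with a type $\Phi^m$.

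*Upper bound.* Fix one such $y$, an index $j\le m$ and an adapted tree of level $j$. Let $B$ be the set of $k\in F$ for which some $k$-entry has depth less than $m$. By (2.6), some member of $\mathcal S_{m-1}$ meets $I_k$ for every $k\in B$. By spreading, $\{\min I_k:k\in B,\ k\ne\min B\}\in\mathcal S_{m-1}$. Hence $\sum_{k\in B}a_k\le2\varepsilon$.

For $k\in F\setminus B$, the sequence $\tau^k$ is supported in $[0,D_{k-1}]$, and $\tau^k_l\le\theta_{m-j+l}$ by (2.7). So Lemma 3.1 gives, for every set $E$,
$$\|Ey\|_j\le\kappa\sum_{k\in F}a_k\Phi_{Ex_k}\big((\theta_{m-j+l})_{l\le D_{k-1}}\big)+\theta_j^{-1}\big(2\varepsilon+2^{-\min F}\big).$$
Multiply by $s_j$, and bound $s_j\theta_{m-j+l}$ by its maximum over $j$. In the ordinary case, take $E=\mathbb N$ and maximize over $j$. In the modified case, use disjoint sets $E_0,\dots,E_m$, sum over $j$ and apply (2.5). In the limit we obtain (4.2), which includes the upper bound in (4.3).

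*Lower bound.* By (2.1) and (2.2), for all $E$ and $l$,
$$\|Ey\|_j\ge\theta_{m-j+l}\|Ey\|_{m+l}\ge\theta_{m-j+l}\sum_{k\in F}a_k\|Ex_k\|_l.$$
This suffices in the ordinary case. In the modified case, fix $L$. For each $k$, choose disjoint sets $E_{k,l}\subset I_k$, $l\le L$, attaining $\Phi_{x_k}((\theta_{m-j+l})_{l\le L})$. Put $E_l=\bigcup_kE_{k,l}$. Once $\min\operatorname{supp}y>L$, (2.3) gives
$$\kappa\|y\|_j\ge\sum_{l\le L}\|E_ly\|_j\ge\sum_{k\in F}a_k\Phi_{x_k}\big((\theta_{m-j+l})_{l\le L}\big).$$
Take the limit in $y$, and then let $L\to\infty$. ∎

**Lemma 4.2.** *Let $g_r>0$ for $r\ge0$, with $\limsup g_r^{1/r}=1$ and with $g_{r+1}/g_r$ bounded above and away from zero. For every $R$ there is a finite interval $P\subset[R,\infty)$ such that*
$$\tfrac12\sum_{m\in P}g_m\le\sum_{m\in P}g_{m+i}\le2\sum_{m\in P}g_m\qquad(|i|\le R).$$

*Proof.* For $P=[a,b]$, shifting by $i$ changes the sum by at most $C(g_a+g_b)$, with $C$ independent of $P$. So it suffices to make $(g_a+g_b)/\sum_Pg_m$ arbitrarily small.

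If $\sum g_r=\infty$, take $a=R$. Then $\liminf_bg_b/\sum_{m=a}^bg_m=0$, since otherwise the partial sums would grow exponentially. Choose a large $b$ accordingly.

If $\sum g_r<\infty$, then $\liminf_ag_a/\sum_{m\ge a}g_m=0$, since otherwise the tails would decay exponentially. Choose $a$ accordingly, and then take $b$ large. ∎

Call a type *geometric* if $\Phi[j]$ is comparable to $\theta^{-j}$ uniformly in $j$. Call it *flat* if $\Phi(s)$ is comparable to $\max_js_j\theta^{-j}$ uniformly in $s$. Put
$$\sigma_J=(1,\theta,\dots,\theta^J,0,0,\dots).$$
By (2.4) and monotonicity, a geometric type is flat exactly when $\sup_J\Phi(\sigma_J)<\infty$. In the ordinary case the two notions coincide.

**Proposition 4.3.** *Every block subspace contains a normalized block sequence of geometric type, with constants depending only on $\theta_1$. Under (H), the type can be chosen flat, with constants depending only on $\theta_1$ and $H$.*

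*Proof.* Start with any placed normalized block sequence in the subspace, of type $\Phi$. By (4.1), the number $\rho=\limsup\beta_r^{1/r}$ lies in $[\theta,1]$, and Lemma 4.2 applies to $g_r=\rho^{-r}\beta_r$.

For each $J\ge1$, choose $R\ge J$ and take $P$ from Lemma 4.2. Put $\Gamma=\sum_{m\in P}g_m$. Choose successive vectors $y_m$, $m\in P$, with $y_m$ taken from the sequence of type $\Phi^m$ in Lemma 4.1. Choose them beyond $|P|$ and beyond all vectors used for smaller $J$, and so far out that $\Phi_{y_m}$ is within a factor $2$ of $\Phi^m$ on sequences supported in $[0,J]$. Put
$$u_J=\Gamma^{-1}\sum_{m\in P}\rho^{-m}y_m.$$
By (2.3) and (4.3), for $j\le J$,
$$\|u_J\|_j\asymp\Gamma^{-1}\sum_{m\in P}\rho^{-m}\beta_{m-j}=\rho^{-j}\,\Gamma^{-1}\sum_{m\in P}g_{m-j}\asymp\rho^{-j}.$$
Normalizing and passing to a subsequence gives a type $\Psi$ with $\Psi[j]\asymp\rho^{-j}$ for all $j$.

If $\rho>\theta$, then by (2.4),
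$$\Psi\big((\theta_{r+l})_l\big)\lesssim\theta^r\sum_{l\ge0}(\theta/\rho)^l.$$
So the value of $\rho$ associated with $\Psi$ is $\theta$. Restarting with $\Psi$ if necessary, we may assume $\rho=\theta$. The construction then proves the first assertion.

Now assume (H), still with $\rho=\theta$. Given $J$, take $(p_i)$ from (H). In the construction, choose $R$ so large that $p$ is supported in $[-R,R]$ and the inequality in (H) holds for $n\ge R$. For $m\in P$ and $l\ge0$,
$$\max_{j\le J}\theta^j\theta_{m-j+l}=\theta^{m+l}\max_{j\le J}c_{m+l-j}\le H\sum_ip_i\theta^{-i}\theta_{m+i+l}.$$
By (4.2) and sublinearity,
$$\Phi^m(\sigma_J)\lesssim H\sum_ip_i\theta^{-i}\beta_{m+i}=H\theta^m\sum_ip_ig_{m+i}.$$
Therefore
$$\Phi_{u_J}(\sigma_J)\lesssim H\sum_ip_i\,\Gamma^{-1}\sum_{m\in P}g_{m+i}\le2H.$$
Hence the limiting type is flat. ∎

**Proof of Theorem A.** Parts 1 and 2 follow from Propositions 4.3 and 3.3.

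For part 3 we use a standard stabilization. The pointwise closure of the profiles of unit vectors is a compact metrizable space. Let $(U_i)$ be a countable base for it. For a block subspace $Y$, let $\mathcal P(Y)$ be the set of types of normalized block sequences in $Y$. This set is nonempty, and it is closed by a diagonal argument. It does not change when $Y$ is replaced by a tail.

Given $Y_0$, choose block subspaces $Y_i\subset Y_{i-1}$ with $\mathcal P(Y_i)\cap U_i=\emptyset$ whenever this is possible. Let $Y$ be a diagonal block subspace, and let $Z$ be a block subspace of $Y$. If $U_i$ misses $\mathcal P(Z)$, then a tail of $Z$ was available at step $i$, so $U_i$ also misses $\mathcal P(Y)$. Thus $\mathcal P(Z)=\mathcal P(Y)$. By Proposition 3.3 with $C=1$, the space $Y$ is sequentially minimal. ∎

**Proof of Theorem C.** Put $\varepsilon_m=H\sup_{n\ge m}c_n$ in the first case, and $\varepsilon_m=\sum_{n\ge m}c_n$ in the second. In both cases $\varepsilon_m\to0$.

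In any block subspace, take the sequence given by Proposition 4.3. Its type satisfies $\beta_m\lesssim\theta^m\varepsilon_m$, by flatness in the first case and by (2.4) in the second. Far-out terms $x$ of this sequence, and far-out averages $y$ from Lemma 4.1, satisfy
$$\|x\|_m/\|x\|\lesssim\theta^{-m},\qquad\|y\|_m/\|y\|\gtrsim\theta^{-m}/\varepsilon_m.$$
So the equivalent norm $\|\cdot\|_m$ distorts every block subspace by a factor $\gtrsim1/\varepsilon_m$. By perturbation, the same holds for every infinite-dimensional subspace. ∎

## 5. Proof of Theorem B

From now on we work in the modified case. Implied constants may depend on the space and on the flatness constants of a given type.

### 5.1. Flatness passes to subspaces

**Lemma 5.1.** *Let $(z_k)$ be a placed normalized block sequence of flat type, and let $Z=[z_k]$. Then every block subspace of $Z$ contains a normalized block sequence of flat type.*

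*Proof.* In a tree of level $j$, put $\gamma(v)=t(v)\theta^{j-\ell(v)}$. Since $\theta_n\le\theta^n$, we have $\gamma(v)\le\theta\gamma(u)$ whenever $v$ is a child of $u$.

We can *delay* a labelling: give the root the label $j+1$, and give every other vertex the old label of its parent. This is a labelling of level $j+1$. A child $v$ of $u$ receives the old tag of $u$, so its new value of $\gamma$ is $\theta\gamma(u)$. Thus delaying never decreases $\gamma$.

Fix $J$. Let $x=\sum_{k\ge k_0}a_kz_k$ be a finitely supported unit vector, where $D_{k_0-1}\ge J$ and $\min I_{k_0}>J$. Choose disjoint sets $E_0,\dots,E_J$ attaining $\Phi_x(\sigma_J)$. For each $j\le J$, apply Lemma 3.1(a) to $E_jx$ to get an adapted tree $\mathcal T_j$ of level $j$.

For $k\ge k_0$, let $\gamma_k$ be the largest value of $\gamma$ at a $k$-entry of any of these trees, or $0$ if there is none. In $\mathcal T_j$ we have $\theta^j\tau^k\le\gamma_k\sigma_{D_{k-1}}$. By Lemma 3.1(b), (2.5) and flatness,
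$$\sum_{j\le J}\theta^j\mathcal T_j(E_jz_k)\le\kappa^2\gamma_k\Phi_{z_k}(\sigma_{D_{k-1}})\lesssim\gamma_k.$$
Hence $\Phi_x(\sigma_J)\lesssim\sum|a_k|\gamma_k+o(1)$ as $k_0\to\infty$.

Partition the indices with $\gamma_k>0$ into sets $F_0,\dots,F_J$ so that, for $k\in F_j$, the value $\gamma_k$ is attained in $\mathcal T_j$. Delay $\mathcal T_j$ exactly $J-j$ times. The new label of a $k$-entry is either at most $J$ or an old label on the path from the root to that entry. In both cases it is at most $D_{k-1}$. So in the delayed tree, flatness gives $\gamma_k\lesssim\theta^J\Phi_{z_k}(\tau^k)$ for $k\in F_j$. By Lemma 3.2 and (2.3),
$$\sum_k|a_k|\gamma_k\lesssim\theta^J\sum_{j\le J}\Big\|\sum_{k\in F_j}a_kz_k\Big\|_J\le\kappa\theta^J\|x\|_J.$$

Thus every type $\Psi$ of a normalized block sequence in $Z$ satisfies $\Psi(\sigma_J)\lesssim\theta^J\Psi[J]$, uniformly in $J$. In particular, the geometric types supplied by Proposition 4.3 are flat. ∎

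By the theorem of Casazza and Odell [CO], the norm of Tsirelson's space $T$ is equivalent to the modified norm
$$\|x\|_*=\max_{\text{trees}}\sum_{v\text{ leaf}}2^{-d(v)}|x(v)|.$$
By (2.7) and (2.8), this is also the norm of $T_M[(\mathcal S_n,2^{-n})]$.

**Corollary 5.2.** *If $\theta=1/2$ and $c_n\to0$, then no infinite-dimensional subspace of the space $Z$ in Lemma 5.1 embeds in $T$.*

*Proof.* Otherwise, a gliding hump argument gives a block sequence in $Z$ equivalent to a block sequence in $T$. By Lemma 5.1, further blocking gives a normalized block sequence $(u_k)$ of flat type that is equivalent to a seminormalized block sequence $(w_k)$ in $T$. Pass to a subsequence so that $(u_k)$ is placed in intervals which also contain the supports of the corresponding $w_k$.

For each $m$, Lemma 4.1 and flatness give convex coefficients with
$$\Big\|\sum a_ku_k\Big\|\lesssim2^{-m}\sup_{n\ge m}c_n.$$
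The intervals involved form an $\mathcal S_m$-family, so $\|\sum a_kw_k\|_*\ge2^{-m}\inf_k\|w_k\|_*$. For large $m$ this contradicts the equivalence. ∎

### 5.2. The weights

Put $A_i=i(i+1)/2$ and $Q_0=1$. For $i\ge1$, put $L_i=4^iQ_{i-1}$ and choose a multiple $Q_i$ of $Q_{i-1}$ so large that
$$Q_i\ge2^{A_i+i+1}L_i,\qquad\omega(m)\ge2^{A_{i+1}+1}\ \text{ for all }m>Q_i.$$
For $n\in\mathbb Z$ define
$$\mu(n)=\sum_{i\ge1}i\min\Big\{1,\frac{\operatorname{dist}(n,Q_i\mathbb Z)}{L_i}\Big\}.$$
Put $\nu(0)=0$, and $\nu(n)=\min\{i\ge1:|n|\le Q_i\}$ for $n\ne0$. Finally, set
$$\alpha=\max\{\mu,\nu\},\qquad\theta_n=2^{-n-\alpha(n)}.$$

If $|n|\le Q_K$, the terms of $\mu(n)$ with $i>K$ sum to at most $\sum_{i>K}i4^{-i}\le2^{-K}$. In particular, $\mu(1)\le1$, $\alpha(1)=1$ and $\mu(Q_i)\le2^{-i}$. Also $\alpha(n)\le A_K+1$ for $|n|\le Q_K$.

The function $\mu$ is even and subadditive. So is $\nu$, because $Q_{i+1}\ge2Q_i$. Hence $\alpha$ is even and subadditive, and $|\alpha(n+m)-\alpha(n)|\le\alpha(m)$. It follows that $(\theta_n)$ is regular.

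For $0\le j<i$, we have $\nu(Q_i-j)=i$ and $\mu(Q_i-j)\le2^{-i}+j\le i$. Thus
$$\alpha(Q_i-j)=i\qquad(0\le j<i).\tag{5.1}$$
Therefore $\theta=1/2$ and $c_n=2^{-\alpha(n)}\to0$. For $Q_i<m\le Q_{i+1}$ with $i\ge1$, we have $2^{\alpha(m)}\le\omega(m)$. This proves the oscillation bound in Theorem B.

Let $G_i=\{Q_{i-1},2Q_{i-1},\dots,Q_i\}$. By mixed-radix expansion, $P_K=G_1+\dots+G_K$ is an interval of $Q_K$ integers, and $\min P_K\ge K$. Each $q\in P_K$ has a unique *word* $(n_1,\dots,n_K)\in\prod_{i\le K}G_i$ with sum $q$. For $n\in G_i$, the first $i-1$ terms of $\mu(n)$ vanish, so $\alpha(n)\le i+2^{-i}$. Hence
$$\theta_q\ge\prod_{i\le K}\theta_{n_i}\ge2^{-q-A_K-1}.\tag{5.2}$$

On average this bound is sharp. We claim that every interval $P\subset\mathbb N$ of $Q_K$ integers satisfies
$$\sum_{q\in P}c_q\le2^{1-A_K}Q_K.\tag{5.3}$$
Indeed, let $i(q)$ be the largest $i\in[1,K]$ with $\operatorname{dist}(q,Q_i\mathbb Z)<L_i$, and let $i(q)=0$ if there is none. Then $\alpha(q)\ge A_K-A_{i(q)}$. For $i\ge1$, the proportion of $q\in P$ with $i(q)=i$ is at most $2L_i/Q_i\le2^{-A_i-i}$. So the sum is at most $2^{-A_K}Q_K(1+\sum_{i\ge1}2^{-i})$.

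### 5.3. The flat subspace

The unit vector basis has type $\Phi(s)=\max_js_j$. Apply Lemma 4.1 to a placed subsequence of it. For every $q\ge1$, we obtain arbitrarily far-out probability vectors $z$ with $\operatorname{supp}z\in\mathcal S_q$ and
$$\Phi_z(s)\asymp\max_{j\le q}s_j\theta_{q-j}\quad\text{for }s\text{ supported in }[0,q].\tag{5.4}$$
The constants do not depend on $q$. Call these vectors *$q$-averages*.

By (5.1), $\theta_{Q_i-j}=2^j\theta_{Q_i}$ for $0\le j<i$. Hence a block sequence of normalized $Q_i$-averages, $i=1,2,\dots$, has a placed subsequence of flat type. By Corollary 5.2, no infinite-dimensional subspace of its span $Z$ embeds in $T$.

### 5.4. The Tsirelson subspace

We choose sparse intervals $I_k$ and vectors $x_k$ inductively. At step $k$, put $K=K_k=D_{k-1}+3$. Choose successive $q$-averages $z_{k,q}$, $q\in P_K$, inside an interval $I_k$ that satisfies the sparseness condition and has $\min I_k\ge Q_K$. Put
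$$x_k=\frac{2^{A_K}}{Q_K}\sum_{q\in P_K}2^qz_{k,q}.$$
For $h\ge0$, (5.4), regularity and (5.3) give
$$\Phi_{x_k}\big((\theta_{h+l})_{l\le D_{k-1}}\big)\lesssim\frac{2^{A_K}}{Q_K}\sum_{q\in P_K}2^q\theta_{q+h}\le2^{1-h}.\tag{5.5}$$
In particular $\|x_k\|\lesssim1$. By (2.3) and (5.2), also $\|x_k\|\gtrsim1$.

For a tree, let $h_k$ be the least depth of a $k$-entry, with $h_k=\infty$ if there is none. For $a\in c_{00}$ define
$$N(a)=\sup\sum_k|a_k|2^{-h_k},$$
where the supremum is over adapted trees with all labels zero. One-vertex trees show that $N(a)\ge\max|a_k|$. We prove that
$$\Big\|\sum a_kx_k\Big\|\asymp N(a)\asymp\Big\|\sum a_ke_{M_k}\Big\|_*.\tag{5.6}$$

**Step 1: the second equivalence.** Lemma 3.2, applied in $T_M[(\mathcal S_n,2^{-n})]$ with all labels zero, gives $N(a)\le4\|\sum a_ke_{M_k}\|_*$.

Conversely, take a tree norming $\sum a_ke_{M_k}$ in $\|\cdot\|_*$, and delete each leaf $M_k$ of depth greater than $D_k$. Since $D_k\ge k$, this loses at most $\max|a_k|$. In the resulting adapted tree, each remaining leaf $M_k$ has depth at least $h_k$. So $\|\sum a_ke_{M_k}\|_*\le2N(a)$.

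**Step 2: the upper estimate for $\sum a_kx_k$.** In an adapted tree of level $0$, (2.7) gives $\tau^k_l\le\theta_{h_k+l}$. Lemma 3.1(b) and (5.5) then give $\mathcal T(x_k)\lesssim2^{-h_k}$. The tree stays adapted when its labels are replaced by zero. By Lemma 3.1(a), $\|\sum a_kx_k\|\lesssim N(a)$.

**Step 3: the lower estimate.** Fix a tree as in the definition of $N(a)$. At most one index has $h_k=0$, and it contributes $|a_k|\lesssim\|\sum a_ix_i\|$. Let $F$ be the set of $k$ with $0<h_k<\infty$. For $k\in F$, Lemma 3.1(b) gives $h_k\le D_{k-1}$. So, with $K=K_k$, the set
$$P'_k=\{q\in P_K:q+h_k+1\in P_K\}$$
has $Q_K-h_k-1\ge Q_K/2$ elements.

*Grafting.* For $k\in F$, build a tree $\mathcal U_k$ as follows. The children of its root carry the sets $\operatorname{supp}z_{k,q}$, $q\in P'_k$. Below the child indexed by $q$, all leaves lie exactly $q$ levels further down. This is possible because $Q_K\le\min I_k$ and $\operatorname{supp}z_{k,q}\in\mathcal S_q$.

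Attach the root of $\mathcal U_k$ as a sibling of a $k$-entry of depth $h_k$. Delete all old vertices with no new leaf below them, as in Lemma 3.2. A leaf in $\operatorname{supp}z_{k,q}$ now has depth $q+h_k+1\in P_K$. Assign to it the word of this number.

*Sorting the leaves by their words.* For a word $w=(n_1,\dots,n_K)$ and $e\ge0$, let $\pi_e(w)$ be its longest initial segment $(n_1,\dots,n_r)$ with $n_1+\dots+n_{r-1}\le e$. This segment has at most $e+1$ letters, and $\pi_{e+1}(w)$ determines $\pi_e(w)$.

Split each vertex $v$ of depth $e$ into vertices $(v,\pi)$. The vertex $(v,\pi)$ carries those leaves at or below $v$ whose words $w$ satisfy $\pi_e(w)=\pi$; empty vertices are omitted. The parent of $(v,\pi)$ is the piece of the parent of $v$ that contains these leaves. This gives a forest with at most $|G_1|=Q_1$ roots. The pieces are disjoint but need not be successive, so this step is specific to the modified space.

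We check the bound on the number of children. Nonroot vertices of $\mathcal U_k$ are not split. Hence the pieces of vertices of $\mathcal U_k$ still satisfy the bound.

Now let $u$ be an old vertex whose original minimum lies in $I_i$. Its depth is at most $D_i$, and after grafting it has at most $2M_i$ children. All its new leaves lie in intervals $I_k$ with $k>i$. The splitting of its children depends only on the first $D_i+2$ letters of the words, for which there are $Q_{D_i+2}$ possibilities. So the number of children of any piece of $u$ is at most
$$2M_iQ_{D_i+2}\le L_{D_i+3}\le Q_{D_i+3}\le\min I_{i+1},$$
as required.

*Labelling.* Give a vertex $(v,\pi)$ of depth $e$ the least label $\ell\ge0$ such that $e+\ell$ is a partial sum of $\pi$, the empty sum included. Suppose $v$ is not a leaf, and write $\pi=(n_1,\dots,n_r)$. Then
$$n_1+\dots+n_{r-1}\le e<n_1+\dots+n_r,$$
and every child of $(v,\pi)$ has label $n_1+\dots+n_r-e-1$. This equals $\ell-1$ if $\ell>0$, and $n_r-1$ if $\ell=0$. So each component of the forest is a labelled tree of level $0$, and a leaf with word $(n_1,\dots,n_K)$ has tag $\prod_i\theta_{n_i}$.

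By (5.2), every point of $\operatorname{supp}z_{k,q}$, for $q\in P'_k$, has tag at least $2^{-q-h_k-A_{K_k}-2}$. Summing over the components and using (2.8), we get
$$Q_1\Big\|\sum a_kx_k\Big\|\ge\sum_{k\in F}|a_k|\frac{|P'_k|}{Q_{K_k}}2^{-h_k-2}\ge\frac18\sum_{k\in F}|a_k|2^{-h_k}.$$
This proves (5.6).

Thus $(x_k)$ is equivalent to the subsequence $(e_{M_k})$ of the basis of $T$. The space $[x_k]$ and the space $Z$ of §5.3 therefore have no isomorphic infinite-dimensional subspaces. This proves Theorem B. ∎
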